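# The equivariant Atiyah–Patodi–Singer theorem for proper actions from the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochs, Wang and Wang proved an equivariant Atiyah–Patodi–Singer formula for proper cocompact actions of unimodular locally compact groups. We derive it by applying the divergence theorem to one vector field. This single step gives the fixed-point term, the eta term and independence of the parametrix. The printed form of their general theorem needs two corrections, and we show by example that both are necessary. We prove the corrected theorem and all three of their explicit cases. For a closed conjugacy class, their hypotheses on the double are not needed.

## 1. Setting and results

### 1.1 Notation

A unimodular locally compact group $G$ acts properly, isometrically and cocompactly on a Riemannian manifold $M$ with boundary $N$. Let $D=c\circ\nabla$ be the Dirac operator of an equivariant graded Clifford module $E=E_+\oplus E_-$ with an invariant Hermitian Clifford connection.

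All structures are products on a collar $N\times(0,1]$. Prolong the collar to an end $N\times(0,\infty)$, obtaining a complete manifold $X$, and extend $D$ to $X$. On the end,
$$D_+=\sigma(-\partial_u+A),\qquad \sigma=-c(du).$$
We assume that the boundary operator $A$ is invertible, except in §6.3. Write $D_C$ for the product operator on $C=N\times\mathbb R$, and $\tilde D$ for the operator on the double $\tilde M$. Put $u=0$ off the end. Throughout, $\psi$ is a smooth nondecreasing function of $u$, equal to $0$ near $u=0$ and to $1$ near $[1,\infty)$.

Fix $g\in G$ with centraliser $Z$, and assume that $G/Z$ has an invariant measure. Then $Z$ is unimodular, and we normalise so that $\int_G=\int_{G/Z}\int_Z$. A closed $Z$-invariant set is *$Z$-compact* if its quotient by $Z$ is compact.

Let $\chi$ and $\chi_g$ be smooth cutoff functions for $G$ and $Z$. Thus $\int_Z\chi_g(zx)^2dz=1$, and $\operatorname{supp}\chi_g$ meets each $Z$-compact set in a compact set. For $Z$-invariant $f$ put $\int_{X/Z}f=\int_X\chi_g^2f$. Integrability of invariant functions always refers to this integral. Fubini's theorem gives
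$$\int_X w=\int_{X/Z}\int_Z w(zx)\,dz. \tag{1}$$
In particular $\int_{X/Z}$ does not depend on $\chi_g$. Taking $w(x)=\chi(hx)^2f(x)$ and integrating over $hZ$ gives
$$\int_{X/Z}f=\int_{G/Z}\int_X\chi(x)^2f(h^{-1}x)\,dx\,d(hZ). \tag{2}$$

We identify equivariant operators with their Schwartz kernels. For $K$ acting on $E_+$ or on $E_-$, put
$$\rho_K(x)=\operatorname{tr}\big(gK(g^{-1}x,x)\big).$$
For $K$ from $E_-$ to $E_+$, define a complex vector field $J_K$, the *current* of $K$, by
$$\langle J_K(x),\xi\rangle=\operatorname{tr}\big(c(\xi)\,gK(g^{-1}x,x)\big),\qquad \xi\in T_x^*X.$$
Both are $Z$-invariant, and are defined wherever $K$ is smooth near $(g^{-1}x,x)$. On the end, write $J_K^u=\langle J_K,du\rangle$.

A bounded $K$ with smooth kernel is *$g$-trace class* if $\rho_K$ is integrable, and then $\operatorname{Tr}_gK=\int_{X/Z}\rho_K$. By (2), this is the definition in [HWW].

A *parametrix* is an equivariant $R$ whose remainders $1-RD_+$ and $1-D_+R$ have smooth kernels. Put
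$$\omega_R=\rho_{1-RD_+}-\rho_{1-D_+R}.$$
If some $R$ has $g$-trace class remainders, $D$ is called *$g$-Fredholm*, and [HWW] define $\operatorname{ind}_gD=\int_{X/Z}\omega_R$.

The delocalised eta invariant is
$$\eta_g(A)=\lim_{t\downarrow0}\int_t^\infty\!\!\int_{N/Z}a_s\,ds,\qquad a_s=(\pi s)^{-1/2}\rho_{Ae^{-sA^2}}.$$

### 1.2 Previous results

The compact case is due to Atiyah–Patodi–Singer [APS] and Donnelly [Do]. For Galois coverings see Ramachandran [Ra] and Xie–Yu [XY]. Delocalised eta invariants of coverings are due to Lott [Lo].

The theorem for general proper actions is [HWW, Theorem 2.4.1]. Its hypotheses are as follows.

* **(H1)** The two diagonal blocks of $e^{-t\tilde D^2}$ are $g$-trace class for all $t>0$.
* **(H2)** Let $K_t$ be $e^{-t\tilde D_-\tilde D_+}\tilde D_-$, or its analogue on $C$ cut off to the collar. Then $|J_{K_t}|$ is integrable, and its integral outside any invariant neighbourhood of the fixed set of $g$ tends to $0$ as $t\downarrow0$.
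* **(H3)** $\int_t^\infty\int_{N/Z}|a_s|\,ds<\infty$ for all $t>0$.
* **(H4)** $M^g$ is $Z$-compact.

Three points of interpretation are involved. The printed form of (H2) uses the fibre trace of an odd operator, which is identically zero. The proof in [HWW] inserts $c(du)$ before taking the trace, and we insert $c(\xi)$ for every unit covector $\xi$. The absolute convergence in (H3) is used in their Lemma 5.4.2; §6.2 below treats conditional convergence. Finally, (H4) is tacit, and is used in their Lemma 5.3.2.

Their printed conclusion is that $D$ and $\tilde D$ are $g$-Fredholm, $\eta_g(A)$ converges, and
$$\operatorname{ind}_gD=\tfrac12\operatorname{ind}_g\tilde D-\tfrac12\eta_g(A). \tag{3}$$
They deduce the explicit formula
$$\operatorname{ind}_gD=\int_{M^g}\chi_g^2\,\mathrm{AS}_g-\tfrac12\eta_g(A), \tag{4}$$
where $\mathrm{AS}_g$ is the Atiyah–Segal–Singer integrand. They do so for twisted $\mathrm{Spin}^c$ operators in three cases [HWW, Corollary 1.2.2]:

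1. $g=e$.
2. $G$ is discrete and finitely generated, and the class of $g$ has polynomial growth.
3. $G$ is a connected linear real semisimple Lie group, and $g$ is semisimple.

Their proof uses a trace property of $\operatorname{Tr}_g$ and a comparison of two glued parametrices. For (4) it also uses three separate index theorems for manifolds without boundary, and Banach algebras of kernels built on algebras of Samurkaş and Lafforgue. Piazza–Posthuma–Song–Tang [PPST] proved (4) for a $K$-theoretic index and reductive $G$, using the $b$-calculus and relative cyclic cohomology.

**Two corrections.** Counterexamples for both points are in §6.1.

* Formula (3) is false as printed. The reflection of $\tilde M$ reverses the grading, so the contributions of the two halves cancel. The first term must be the contribution of one half, as in [HWW, Remark 2.4.3]:
$$I_g=\lim_{t\downarrow0}\int_{M/Z}(1-\psi)\operatorname{str}\big(g\,e^{-t\tilde D^2}(g^{-1}x,x)\big).$$
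Formula (4) is unaffected.
* With no condition on $R$ at infinity, $\int_{X/Z}\omega_R$ can take every complex value. We impose the following condition, which the parametrix used in [HWW] satisfies.

**Definition.** Let $P=D_{C,+}^{-1}$. A parametrix $R$ is *admissible* if its remainders are $g$-trace class and, for some $\psi$, the function
$$|\psi J_{R-P}+(1-\psi)J_R|$$
is integrable outside a $Z$-compact set.

### 1.3 Results

The only analytic condition we need on the boundary is:

> **(∗)** There is a $Z$-compact $V\subset N$ such that $\int_{(N\setminus V)/Z}|a_s|$ is finite for each $s>0$ and integrable over $s\in(0,\infty)$.

**Theorem 1.** *Assume (∗), assume that $M^g$ is $Z$-compact, and let $R$ be any admissible parametrix. Then $\eta_g(A)$ converges and*
$$\operatorname{Tr}_g(1-RD_+)-\operatorname{Tr}_g(1-D_+R)=\int_{M^g}\chi_g^2\,\mathrm{AS}_g-\tfrac12\eta_g(A).$$
*In particular, the left side does not depend on $R$.*

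**Theorem 2.** *In each of the following situations, the hypotheses of Theorem 1 hold and an admissible parametrix exists. Hence $D$ is $g$-Fredholm and (4) holds.*

* *(a) (H1)–(H4) hold. Here the parametrix of [HWW] is admissible for all small values of its time parameter, $\tilde D$ is $g$-Fredholm, and $I_g=\int_{M^g}\chi_g^2\mathrm{AS}_g$.*
* *(b) The conjugacy class of $g$ is closed and (∗) holds.*
* *(c) We are in one of the cases 1–3. In case 2, subexponential growth suffices.*

Part (a) is the corrected main theorem of [HWW], and part (c) contains their explicit formula. Part (b) removes all hypotheses on the double. With $N=\emptyset$, it answers [HWW, Question 2.4.5] for every closed conjugacy class.

The simplification comes from the fact that $\omega_R$ is already a divergence away from the fixed set. The proof of Theorem 1 therefore needs the heat kernel of $X$ only on a compact set, where the classical local theory applies. We use no trace property, no index theorem for noncompact manifolds and no algebra of kernels. Sections 2–4 prove the main theorem, and §5 treats the three cases.

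Several ingredients are borrowed. Writing an index density as a divergence is familiar from Callias [Ca], and applying Stokes' theorem to a parametrix restricted to a graph from Toledo [To]. The gluing formula of §4 and the cylinder computation of §3 are the usual ones [APS, HWW]. In §5, the combination of finite propagation with a spectral gap follows [CWXY], and the volume weight is in the spirit of Bernstein [Be].

## 2. Tools

We use three classical facts about Dirac operators on complete manifolds.

**(S1) Elliptic regularity.** The operator $K\mapsto D^2K+KD^2$ on kernels is elliptic. Hence a parametrix is smooth off the diagonal, and two parametrices over the same open set differ by a smooth kernel. For Schwartz functions $f$, the kernel of $f(D)$ is bounded on each compact set by a constant times $\|(1+D^2)^mf(D)\|$, where $m$ depends only on the dimension.

**(S2) Locality** [CGT]. As $s\downarrow0$, the kernels of $e^{-sD^2}$ and $De^{-sD^2}$ tend to $0$ locally uniformly off the diagonal. If two Dirac operators agree on an open set $W$, the differences of the corresponding kernels tend to $0$ locally uniformly on $W\times W$.

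**(S3) The local fixed-point theorem** [BGV, Theorems 6.11 and 6.16]. For $f\in C_c^\infty(X)$,
$$\lim_{t\downarrow0}\int_Xf(x)\operatorname{str}\big(g\,e^{-tD^2}(g^{-1}x,x)\big)\,dx=\int_{X^g}f\,\mathrm{AS}_g .$$

By (S2), this is a statement about small balls around fixed points, so it follows from the version for closed manifolds. The density $\mathrm{AS}_g$ vanishes on the end, because $\sigma$ conjugates the two blocks of $e^{-tD_C^2}$.

(The reference treats fixed components of even dimension and codimension, which covers the $\mathrm{Spin}^c$ case. Odd codimension reduces to even codimension by taking the product with the de Rham operator of $\mathbb R$, with $g$ acting by reflection. For odd dimension, the integral has an expansion in half-odd powers of $t$. Its square converges by the theorem for $X\times X$, so the limit is $0$.)

**Lemma 3.** *Wherever $K$ is smooth near $(g^{-1}x,x)$, we have $\rho_{D_+K}-\rho_{KD_+}=\operatorname{div}J_K$. Consequently, for parametrices $R$ and $Q$ over the same invariant open set,*
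$$\omega_R-\omega_Q=\operatorname{div}J_{R-Q}\ \text{ everywhere},\qquad \omega_R=\operatorname{div}J_R\ \text{ off the fixed set}. \tag{5}$$

*Proof.* Let $k(x,y)=gK(g^{-1}x,y)$, and let $(e_i)$ be an orthonormal frame synchronous at $x$. Since $g$ commutes with $D$ and $\nabla c=0$,
$$\rho_{D_+K}(x)=\sum_i\operatorname{tr}\big(c(e_i)\nabla^x_ik\big)(x,x),\qquad \rho_{KD_+}(x)=-\sum_i\operatorname{tr}\big(c(e_i)\nabla^y_ik\big)(x,x).$$
The difference is $\sum_ie_i\operatorname{tr}(c(e_i)k(x,x))=\operatorname{div}J_K$. For (5), take $K=R-Q$ and $K=R$, noting that the kernel of the identity vanishes off the diagonal. ∎

The next lemma is Gaffney's divergence theorem [Ga], taken modulo $Z$.

**Lemma 4.** *Let $J$ be a smooth $Z$-invariant vector field on $X$ with $|J|$ and $\operatorname{div}J$ integrable. Then $\int_{X/Z}\operatorname{div}J=0$. The same holds on $\tilde M$.*

*Proof.* First let $J$ be locally Lipschitz with $Z$-compact support. Then $\chi_g^2J$ has compact support. By (1) and the invariance of $J$,
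$$\int_X\chi_g^2\operatorname{div}J=-\int_XJ(\chi_g^2)=-\int_{X/Z}J\Big(\int_Z\chi_g(z\,\cdot)^2dz\Big)=-\int_{X/Z}J(1)=0.$$
In general, treat each $Z$-orbit of connected components separately, and choose $x_0$ in it. By completeness, $\theta_r=\max(0,1-d(\cdot,Zx_0)/r)$ has $Z$-compact support. The first case, applied to $\theta_rJ$, gives
$$\Big|\int_{X/Z}\theta_r\operatorname{div}J\Big|\le \frac1r\int_{X/Z}|J|.$$
Let $r\to\infty$. ∎

## 3. Proof of Theorem 1

Let
$$Q_t=\int_0^te^{-sD_-D_+}D_-\,ds$$
be the heat parametrix on $X$. Its remainders are the two blocks of $e^{-tD^2}$, so $\omega_{Q_t}$ is the supertrace in (S3). Let $P_t$ be the heat parametrix on $C$. Since $A$ is invertible, $P_\infty=P$, and $\omega_P=0$.

**The current on the cylinder.** We have
$$e^{-sD_{C,-}D_{C,+}}D_{C,-}\,\sigma=(\partial_u+A)\,e^{s\partial_u^2}e^{-sA^2}.$$
On the diagonal of $\mathbb R$, the kernel of $e^{s\partial_u^2}$ equals $(4\pi s)^{-1/2}$ and that of $\partial_ue^{s\partial_u^2}$ vanishes. Since $c(du)=-\sigma$,
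$$J^u_{P-P_t}=-\frac12\int_t^\infty a_s\,ds\ \text{ everywhere},\qquad J^u_{P_t}=-\frac12\int_0^ta_s\,ds\ \text{ off the fixed set}. \tag{6}$$
The integrals of kernels converge locally uniformly. At $0$ this is (S2). At $\infty$ the kernels decay exponentially on compact sets, by (S1) and the spectral gap. This decay on $V$, together with (∗), also gives $\int_t^\infty\int_{N/Z}|a_s|\,ds<\infty$.

**The vector field.** Let $\psi$ be as in the admissibility condition for $R$. Choose a smooth $Z$-invariant function $\beta:X\to[0,1]$ with $Z$-compact support, equal to $1$ near $M^g\cup(V\times\operatorname{supp}\psi')$. Put
$$J=\psi\,J_{R-P}+(1-\psi)\big(\beta\,J_{R-Q_t}+(1-\beta)\,J_R\big).$$
This field is smooth by (S1), because $(1-\psi)(1-\beta)$ vanishes near $X^g$. Outside $\operatorname{supp}\beta$ it is the field in the admissibility condition, so $|J|$ is integrable.

By (5) and the Leibniz rule,
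$$\operatorname{div}J=\omega_R-(1-\psi)\beta\,\omega_{Q_t}-\psi'J^u_{P-P_t}-r_t, \tag{7}$$
where
$$r_t=(1-\psi)\langle J_{Q_t},d\beta\rangle+\psi'\beta\,J^u_{P_t-Q_t}+\psi'(1-\beta)\,J^u_{P_t}.$$

The first two terms of $r_t$ are supported in the $Z$-compact set $\operatorname{supp}\beta$, the first one away from $X^g$. They tend uniformly to $0$ as $t\downarrow0$, by (S2). By (6), the third term has $L^1$ norm at most $\frac12\int_0^t\int_{(N\setminus V)/Z}|a_s|\,ds$, which tends to $0$ by (∗).

**Integration.** Every term on the right of (7) is integrable, so Lemma 4 applies. Using (6) and $\int\psi'\,du=1$, we get
$$\int_{X/Z}\omega_R=\int_X\chi_g^2(1-\psi)\beta\,\omega_{Q_t}-\frac12\int_t^\infty\!\!\int_{N/Z}a_s\,ds+o(1).$$
The function $\chi_g^2(1-\psi)\beta$ has compact support, and $(1-\psi)\beta=1$ on the part of $X^g$ outside the end. By (S3), the first term on the right tends to $\int_{M^g}\chi_g^2\mathrm{AS}_g$. The left side does not depend on $t$. Hence the eta integral converges as $t\downarrow0$, and the formula follows. ∎

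## 4. Proof of Theorem 2(a) and (b)

Choose smooth functions $\varphi_1,\varphi_2$ of $u$. Let $\varphi_1$ be supported in $\{u<1\}$ and equal to $1$ near $\operatorname{supp}(1-\psi)$. Let $\varphi_2$ be supported in $\{u>0\}$ and equal to $1$ near $\operatorname{supp}\psi$.

**Lemma 5.** *Assume (∗) and that $M^g$ is $Z$-compact. Let $Q$ be a bounded parametrix over the interior of $M$ with $g$-trace class remainders, such that $|J_Q|$ is integrable outside a $Z$-compact subset of $M$. Then*
$$R=\varphi_1Q(1-\psi)+\varphi_2P\psi$$
*is admissible.*

*Proof.* The set $\{(x,y):u(x)=u(y)\}$ contains both the diagonal and the graph of $g$. Off this set $R$ is smooth. Near it the factors $\varphi_i$ can be omitted, which gives
$$1-D_+R=(1-D_+Q)(1-\psi),\qquad 1-RD_+=(1-QD_+)(1-\psi)+(P-Q)\,c(d\psi).$$
So the remainders are smooth. They are bounded because $P$, $Q$, the remainders of $Q$ and the derivatives of the cutoffs are bounded.

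The last term has density $\psi'J^u_{P-Q}$. This is continuous, and it is integrable outside a $Z$-compact set by (6), (∗) and the hypothesis on $Q$. Hence both remainders are $g$-trace class. Finally, $\psi J_{R-P}+(1-\psi)J_R=(1-\psi)J_Q$. ∎

**Proof of (a).** Let $V$ be a $Z$-compact neighbourhood of $N^g$. As computed in §3, the $u$-component of the cylinder current in (H2) is $-\frac12a_t$. So $\int_{(N\setminus V)/Z}|a_s|$ is finite for all $s$ and bounded for small $s$. Together with (H3), this gives (∗).

Let $\tilde Q_t$ be the heat parametrix on $\tilde M$. Its remainders are $g$-trace class by (H1), so $\tilde D$ is $g$-Fredholm. Integrating (H2) in time shows that the integral of $|J_{\tilde Q_t}|$ outside any invariant neighbourhood of $\tilde M^g$ is finite for small $t$ and tends to $0$. Thus Lemma 5 applies to $Q=\tilde Q_t$. The resulting $R$ is exactly the parametrix of [HWW, §5.1].

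To identify $I_g$, take $\beta$ as in §3 and extend $b=(1-\psi)(1-\beta)$ by zero to $\tilde M$. By (5) and Lemma 4,
$$\int_{\tilde M/Z}b\,\omega_{\tilde Q_t}=-\int_{\tilde M/Z}\langle J_{\tilde Q_t},db\rangle\longrightarrow0.$$
The remaining part $\int_{M/Z}(1-\psi)\beta\,\omega_{\tilde Q_t}$ tends to $\int_{M^g}\chi_g^2\mathrm{AS}_g$ by (S3). ∎

This completes the proof of the corrected main theorem of [HWW].

**Proof of (b).** The group $G$ is $\sigma$-compact, since it acts properly on a manifold. As the conjugacy class is closed, $hZ\mapsto hgh^{-1}$ is therefore a proper map $G/Z\to G$.

The set $Y=\{x\in M:d(x,gx)\le1\}$ is $Z$-compact. Indeed, write $x\in Y$ as $h^{-1}y$ with $y$ in a fixed compact set. Then $d(y,hgh^{-1}y)\le1$, which confines $hgh^{-1}$, and hence $hZ$, to a compact set. In particular $M^g$ is $Z$-compact.

Choose an even function $f$ with $f(0)=1$ and $\hat f\in C_c^\infty(-1,1)$, and put $q(\lambda)=(1-f(\lambda))/\lambda$. By the Paley–Wiener theorem and the unit propagation speed of $e^{i\xi D}$, the kernels of $f(D)$ and $q(D)$ vanish where $d(x,y)>1$.

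Let $Q$ be the block of $q(D)$ from $E_-$ to $E_+$. Its remainders are the blocks of $f(D)$. Their densities and $J_Q$ vanish on $M\setminus Y$, so Lemma 5 applies. ∎

## 5. Proof of Theorem 2(c)

In all three cases the conjugacy class is closed; for semisimple elements see [BH, Proposition 10.1]. By (b), it remains to check (∗). If $g=e$, take $V=N$.

In the other two cases, let $d$ be the distance in $N$, and take $V=\{n:d(n,gn)\le1\}$. This set is $Z$-compact, as above. Fix an integer $l>\frac12\dim N$, and put $\|f\|_*=\|(1+A^2)^{2l}f(A)\|$.

**Lemma 6.** *Let $F\subset N$ be compact, and let $B\subset G$ be a compact symmetric neighbourhood of $e$. Uniformly in Schwartz functions $f$, in $x\in F$ and in $\gamma\in G$,*
$$|f(A)(\gamma^{-1}x,x)|\lesssim\operatorname{vol}(B\gamma B)^{-1/2}\,\|f\|_* .$$

*Proof.* Put $\phi(\gamma)=\sup_{x,y\in BF}|f(A)(\gamma^{-1}x,y)|$. Let $F'$ be a compact neighbourhood of $BF$, and let $k_j$ be the kernel of $(1+2A^2)^jf(A)$. Apply Sobolev embedding and the interior estimate for the elliptic operator $K\mapsto K+A^2K+KA^2$ to the kernel of $\gamma f(A)$. This gives
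$$\phi(\gamma)^2\lesssim\sum_{j\le l}\int_{F'\times F'}|k_j(\gamma^{-1}x,y)|^2\,dx\,dy .$$
Integrate over $\gamma$. By properness and unimodularity, $\operatorname{vol}\{\gamma:\gamma x\in F'\}$ is bounded in $x\in N$. Therefore
$$\int_G\phi^2\lesssim\sum_{j\le l}\int_{F'}\|k_j(\cdot,y)\|_{L^2(N)}^2\,dy\lesssim\|f\|_*^2 .$$
The last step uses that $(1+A^2)^{-l}\delta_y$ is bounded in $L^2$ for $y\in F'$. By equivariance, $\phi\ge|f(A)(\gamma^{-1}x,x)|$ on all of $B\gamma B$ when $x\in F$. The lemma follows. ∎

Take $F=N\cap\operatorname{supp}\chi$ and $f_s(\lambda)=\lambda e^{-s\lambda^2}$. Let $x\in F$ and $r=d(\gamma^{-1}x,x)\ge1$. We may assume $r<\infty$, since otherwise the kernel vanishes. We apply Lemma 6 in two ways.

*Finite propagation.* Fix a smooth function $\theta$ equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-\frac34,\frac34)$. Multiplying $\hat f_s(\xi)$ by $\theta(\xi/r)$ does not change the kernel at $(\gamma^{-1}x,x)$. Since $\hat f_s$ is a constant multiple of $s^{-3/2}\xi e^{-\xi^2/(4s)}$, the modified function has
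$$\|\cdot\|_*\lesssim\sum_{j\le4l}\int_{|\xi|\ge r/2}|\hat f_s^{(j)}|\,d\xi\lesssim e^{-r^2/(20s)}.$$

*Spectral gap.* If $A^2\ge\mu>0$, then $\|f_s\|_*\lesssim e^{-\mu s}$ for $s\ge1$.

There is $\epsilon>0$ with $\max(r^2/(20s),\mu s)\ge\epsilon(r+s)$ for all $r,s>0$. Hence, for all $s>0$,
$$|f_s(A)(\gamma^{-1}x,x)|\lesssim\operatorname{vol}(B\gamma B)^{-1/2}e^{-\epsilon(r+s)}. \tag{8}$$

In case 2, let $|\gamma|$ be the word length. In case 3, let $|\gamma|$ be the distance from $\gamma K_0$ to $K_0$ in the symmetric space $G/K_0$, where $K_0$ is maximal compact.

Cutting a path from $x$ to $\gamma x$ into pieces of length at most $1$ writes $\gamma$ as a product of at most $r+1$ elements of the compact set $\{h:d(F,hF)\le1\}$. Thus $|\gamma|\lesssim r$. By (2) and (8), there is $\delta>0$ such that
$$\int_{(N\setminus V)/Z}|a_s|\lesssim s^{-1/2}e^{-\epsilon s}\int_{G/Z}\operatorname{vol}(B\gamma B)^{-1/2}e^{-\delta|\gamma|}\,d(hZ),\qquad\gamma=hgh^{-1}. \tag{9}$$
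So (∗) holds if the integral on the right is finite.

**Discrete groups.** Take $B=\{e\}$. The integral is the sum of $e^{-\delta|\gamma|}$ over the conjugacy class, which is finite under subexponential growth.

**Semisimple groups.** Let $\Xi$ be Harish-Chandra's spherical function, and let $\rho_0$ be half the sum of the positive restricted roots, with multiplicities $m_\alpha$. We use two classical estimates:

* $e^{-\rho_0(H)}\le\Xi(\exp H)$ for $H$ in the closed positive chamber [Wa, Theorem 4.5.3].
* For semisimple $g$ and large $p$, the integral $\int_{G/Z}\Xi(hgh^{-1})(1+|hgh^{-1}|)^{-p}\,d(hZ)$ is finite [HC, Theorem 6]. This is also an input in [HWW].

Take $B=\{\gamma:|\gamma|\le1\}$, and fix a small closed ball $\Omega$ in the open positive chamber with $\exp\Omega\subset B$. If $\gamma\in K_0\exp(H)K_0$ with $H$ in the closed chamber, then $B\gamma B\supset K_0\exp(H+\Omega)K_0$.

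In Cartan coordinates, Haar measure has density $\prod_{\alpha>0}(\sinh\alpha)^{m_\alpha}$, which is $\gtrsim e^{2\rho_0(H)}$ on $H+\Omega$. Therefore $\operatorname{vol}(B\gamma B)^{-1/2}\lesssim\Xi(\gamma)$, and the integral in (9) is finite. ∎

## 6. Complements

### 6.1 The two corrections are necessary

Let $G$ be trivial, and let $M$ be a disc with a product collar and boundary $\mathbb R/2\pi\mathbb Z$. Twist the spin Dirac operator by a trivial line bundle whose connection form on the collar is a constant real multiple of $i\,d\theta$.

For any $\alpha\in(0,1)$, the constant can be chosen so that $A$ has spectrum $\mathbb Z+\alpha$. The eigensections have constant length, and $\eta(A)=1-2\alpha$. The hypotheses of [HWW] hold, both as printed and in the form (H1)–(H4).

*Formula (3) fails.* In the compact case both indices in (3) are Fredholm indices [HWW, Appendix A]. So (3) would force $\eta(A)\in\mathbb Z$, which is false for $\alpha=\frac14$.

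*The parametrix must be restricted.* Take $\alpha=\frac12$ and $K=\psi\,e^{\partial_u^2-A^2}\sigma^{-1}\psi$. The spectrum of $A$ is symmetric, so $\rho_{KD_+}$ and $\rho_{D_+K}$ vanish for $u>1$. If $R$ has $e$-trace class remainders, then so does $R+zK$ for every $z\in\mathbb C$. But by (5),
$$\int_X(\omega_{R+zK}-\omega_R)=z\int_{N\times\{2\}}J^u_K=-\frac{z}{\sqrt{4\pi}}\operatorname{Tr}e^{-A^2}.$$
So the unrestricted independence statement [HWW, Lemma 2.1.5] fails.

### 6.2 Conditional convergence at large time

Suppose that the integrability in (∗) is known only on bounded intervals $(0,T]$. Replace $P$ by $P_T$ in Lemma 5, and call the resulting parametrix $R_T$. We still have $\omega_{P_T}=0$, and
$$\omega_{R_T}=(1-\psi)\omega_Q+\psi'J^u_{P_T-Q}$$
is integrable. The proof in §3 uses only the integrability of this difference of densities. It therefore gives
$$\int_{X/Z}\omega_{R_T}=\int_{M^g}\chi_g^2\,\mathrm{AS}_g-\frac12\lim_{t\downarrow0}\int_t^T\!\!\int_{N/Z}a_s\,ds .$$
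If the eta integral converges only conditionally at infinity, (4) thus holds with the index read as $\lim_{T\to\infty}\int_{X/Z}\omega_{R_T}$.

### 6.3 Non-invertible boundary operators

Suppose that $\operatorname{spec}A\cap[-2\varepsilon,2\varepsilon]\subset\{0\}$, and that the projection $\Pi$ onto $\ker A$ is $g$-trace class. As in [HWW, §6], consider $D_\varepsilon=e^{\varepsilon w}De^{-\varepsilon w}$, where $w$ is smooth, invariant and equal to $u$ for $u>\frac12$.

Conjugation by an invariant function changes neither densities nor currents. So using the cylinder inverse for $D_\varepsilon$ amounts to running §§3–4 for $D$ with
$$P=e^{-\varepsilon u}(-\partial_u+A+\varepsilon)^{-1}e^{\varepsilon u}\sigma^{-1}.$$
On $(\ker A)^\perp$ this is $P_\infty$, as before. On $\ker A$, the kernel of $P\sigma$ is $1_{u<u'}$, and that of $(P-P_t)\sigma$ is
$$\int_{u-u'}^\infty(4\pi t)^{-1/2}e^{-v^2/(4t)}\,dv,$$
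which equals $\frac12$ at $u=u'$. Thus the first formula in (6) gains the term $-\frac12\rho_\Pi$, and nothing else changes. Under the remaining hypotheses of Theorem 2 we obtain
$$\operatorname{ind}_gD_\varepsilon=\int_{M^g}\chi_g^2\,\mathrm{AS}_g-\tfrac12\big(\eta_g(A)+\operatorname{Tr}_g\Pi\big).$$

In cases 1–3 no further hypothesis is needed. Estimate (8) persists because $f_s(0)=0$. To see that $\Pi$ is $g$-trace class, write $\Pi=e^{-rA^2}-(1-\Pi)e^{-rA^2}$ with $r=d(\gamma^{-1}x,x)\ge1$. Apply the propagation estimate to the first term and the gap estimate to the second. This gives $|\Pi(\gamma^{-1}x,x)|\lesssim\operatorname{vol}(B\gamma B)^{-1/2}e^{-\epsilon r}$, which is integrable as in (9). We recover [HWW, Corollary 6.1.3], with the interior term taken over $M^g$ and without the limit $\varepsilon\downarrow0$.
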